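\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ent}{\operatorname{ENT}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\pt}{\pi_{(t)}}

\begin{document}

\title{A short proof of Morris's entropy theorem, with applications to the\\
Thorp shuffle and $L$-reversal chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Morris proved that a card shuffle built from collisions loses relative entropy
at a rate controlled by the interactions of pairs of cards. We give a short,
self-contained proof of his theorem, with an explicit constant. It rests on one
entropy identity and on a rule for guessing which card of a pair came from
which position.

We also give short derivations of his two applications. The Thorp shuffle on
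any even number $n$ of cards mixes in $O(\log^4 n)$ steps. Durrett's
$L$-reversal chain mixes in $O((n\log n+n^3/L^3)\log^2 n)$ steps, which
slightly sharpens Morris's bound.
\end{abstract}

\section{Introduction}

The mixing time of a card shuffle concerns a distribution on $n!$
permutations, but what one can usually calculate is the motion of one or two
cards. Morris \cite{M09} connected the two for shuffles made of
\emph{collisions}, in which a fair coin decides whether two cards change
places. His main theorem \cite[Theorem 9]{M09} says roughly the following. If
the card starting in position $k$ is matched, by a collision, with a nearly
uniform card from positions $1,\dots,k-1$, then the deck loses a fraction of
order $1/\log n$ of the relative entropy attributable to position $k$. The
method has since been applied to other shuffles \cite{Jon,JM} and extended to
collisions of three cards \cite{BMO,BMS}.

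The proof in \cite{M09} introduces auxiliary collisions and adds them to the
deck one at a time. The effect of each is measured by the Jensen--Shannon
distance between two conditional laws of the whole deck. Three results about
this distance are then needed: convexity, a projection inequality, and a
comparison with relative entropy. The variants in \cite{M13,BMS} also compare
conditional laws of the deck one collision at a time.

Our proof needs no auxiliary collisions, intermediate decks or distance between
laws of decks. Imagine an observer who sees the shuffled deck and is told where
each matched pair went, but not which card of the pair went where. One identity
shows that the deck gains at least as much entropy as the observer can learn
about these binary choices. To bound that amount from below, it suffices to
give the observer a rule for guessing. We weight the two candidates by the
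square roots of their probabilities, which makes the average over the partner
an exact computation. The whole proof consists of Lemma~\ref{scalar},
Lemma~\ref{warm} and the argument following Theorem~\ref{main}.

Two ideas are retained from \cite{M09}: the coins of matched pairs can be
reversed freely, and positions should be revealed in the order
$n,n-1,\dots,1$. Lemma~\ref{scalar} is a non-sharp form of the logarithmic
Sobolev inequality for the complete graph \cite{DSC}. The Hellinger-type
quantity $1-\bar w^2$ in the proof of Lemma~\ref{warm} also occurs in the work
of Jiang \cite{Jiang}, who uses it to bound the entropy lost in one sweep of
the Thorp shuffle on $2^d$ cards.

\subsection{Applications}

The \emph{mixing time} of a shuffle is the first time at which the law of the
deck is within total variation distance $1/4$ of uniform.

In the \emph{Thorp shuffle} \cite{Thorp}, an even deck is cut exactly in half,
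and the two cards at each depth are dropped together, in an order decided by a
fair coin. Morris \cite{M09} proved that the mixing time is $O(\log^4 n)$. When
$n$ is a power of two, this was improved to $O(\log^3 n)$ in \cite{M13} and to
$O(\log^{5/3}n)$ in \cite{Jiang}, and the preprint \cite{OAI} obtains the
optimal order $\log n$. We know of no improvement for general even $n$, and we
recover $O(\log^4 n)$ in that case.

In the \emph{$L$-reversal chain} of Durrett \cite{Dur}, the cards lie on an
$n$-cycle, and each step reverses a random interval of length at most $L$.
Durrett conjectured that the mixing time is $O((n\vee n^3/L^3)\log n)$.
Cancrini, Caputo and Martinelli \cite{CCM} found the order of the relaxation
time, and Morris \cite{M09} proved the mixing bound
$O((n\vee n^3/L^3)\log^3 n)$. We obtain $O((n\log n+n^3/L^3)\log^2 n)$. This
implies his bound and saves a factor $\log n$ when $L^3\le n^2/\log n$, though
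it does not reach the conjecture. An exponential test function replaces the
monotonicity lemmas and normal approximation used in \cite{M09}.

Section~\ref{bk} collects the facts about entropy that we use.
Section~\ref{gen} defines Monte shuffles and treats a single pair of positions.
The main theorem is proved in Section~\ref{secmain}. Sections~\ref{secthorp}
and~\ref{seclrev} contain the applications.

\section{Background}\label{bk}

Logarithms are natural unless a base is shown, and $n\ge2$. We write $H(U)$ for
Shannon entropy and $H(U\mid V)$ for conditional entropy, averaged over $V$. We
use the chain rule, the fact that conditioning on more cannot increase entropy,
and Gibbs' inequality (see \cite[Chapter 2]{CT}). The last states that for any
probability distributions $q(\cdot\mid v)$,
\begin{equation}\label{gibbs}
H(U\mid V)\le \E\log\frac1{q(U\mid V)}.
\end{equation}

A deck is a random permutation $\mu\in S_n$ sending labels to positions.
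Products are read from left to right, so $\mu\pi=\pi\circ\mu$. Let
$X_k=\mu^{-1}(k)$ be the label in position $k$, and let
$X_{>k}=(X_{k+1},\dots,X_n)$. Define
\[
\ent(\mu)=\log n!-H(\mu),\qquad E_k=\log k-H(X_k\mid X_{>k}).
\]
Thus $E_k\ge0$ is the expected relative entropy of $X_k$, given $X_{>k}$, with
respect to the uniform law on the $k$ remaining labels. It is the quantity
called $E_k$ in \cite{M09}. By the chain rule, $\ent(\mu)=\sum_kE_k$.

If $\pi$ is independent of $\mu$, then $H(\mu\pi)\ge H(\mu\pi\mid\pi)=H(\mu)$,
so shuffling never increases $\ent$. Pinsker's inequality bounds the total
variation distance of $\mu$ from uniform by $\sqrt{\ent(\mu)/2}$. Hence a deck
is mixed once $\ent(\mu)\le1/8$.

\begin{lemma}\label{scalar}
Let $p$ be a probability distribution on a set of size $k$. Put
$w(a)=\sqrt{kp(a)}$ and $\bar w=\frac1k\sum_aw(a)$. Then $\bar w\le1$ and
\[
\sum_ap(a)\log(kp(a))\le(4+2\log k)(1-\bar w).
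\]
\end{lemma}

\begin{proof}
The function $\phi(x)=x^2\log x^2-x^2+1$ has $\phi(1)=\phi'(1)=0$, and
$\phi''(x)=4+2\log x^2\le4+2\log k$ on $(0,\sqrt k]$. By Taylor's theorem,
$\phi(x)\le(2+\log k)(x-1)^2$ on $[0,\sqrt k]$. Put $x=w(a)$ and average over
$a$. Since $w^2$ has average $1$, the average of $\phi(w)$ is
$\sum_ap(a)\log(kp(a))$, and that of $(w-1)^2$ is $2(1-\bar w)$.
\end{proof}

\section{General set-up: card shuffles with collisions}\label{gen}

\subsection{Collisions}

A \emph{collision} $c(a,b)$ is the transposition $(a,b)$ or the identity,
according to a fair coin. Following \cite{M09}, we call a shuffle \emph{Monte}
if it is presented as
\[
\pi=\nu\,c(a_1,b_1)\cdots c(a_r,b_r),
\]
where $\nu$ is a permutation and the pairs $\{a_j,b_j\}$ are disjoint. We call
$\nu$ together with the list of pairs the \emph{frame}. The frame may have any
distribution, and the list may be empty. Given the frame, the coins are fair
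and independent.

Let $\pi_1,\pi_2,\dots$ be independent copies of $\pi$, and let
$\pt=\pi_1\cdots\pi_t$. \emph{Card $x$} is the card that starts in position
$x$. Two cards \emph{collide at time $s$} if they occupy the two positions of a
collision of $\pi_s$ when it is performed.

\subsection{Warm-up lemma}

For positions $i<k$, define
\[
I_{ik}=\log2-H\bigl(X_k\bigm| X_{>k},\{X_i,X_k\}\bigr).
\]
Here $\{X_i,X_k\}$ is an unordered set. It leaves two possibilities for $X_k$,
so $I_{ik}\ge0$.

\begin{lemma}\label{warm}
For every random permutation $\mu$ and every $k$,
\[
\frac1k\sum_{i<k}I_{ik}\ge\frac{E_k}{8+4\log k}.
\]
\end{lemma}

\begin{proof}
Condition throughout on a value of $X_{>k}$. Then $X_1,\dots,X_k$ is an
arrangement of a fixed set of $k$ labels. Let $p$ be the law of $X_k$ on this
set, and define $w$ and $\bar w$ as in Lemma~\ref{scalar}. Note that
$w(X_k)>0$ almost surely.

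Given $\{X_i,X_k\}=\{a,b\}$, guess that $X_k=a$ with probability
$w(a)/(w(a)+w(b))$. By (\ref{gibbs}) and $\log x\le x-1$,
\[
\log2-H\bigl(X_k\mid\{X_i,X_k\}\bigr)
\ge-\E\log\frac{w(X_k)+w(X_i)}{2w(X_k)}
\ge\frac12-\frac12\,\E\,\frac{w(X_i)}{w(X_k)}.
\]
The last expression vanishes for $i=k$, so we may include that term when we sum
it over $i$. Now $\sum_{i\le k}w(X_i)=k\bar w$ whatever the arrangement, and
$\E[1/w(X_k)]=\sum_a\sqrt{p(a)/k}=\bar w$. Hence, by Lemma~\ref{scalar},
\[
\frac1k\sum_{i<k}\Bigl[\log2-H\bigl(X_k\mid\{X_i,X_k\}\bigr)\Bigr]
\ge\frac{1-\bar w^2}2\ge\frac{1-\bar w}2
\ge\frac{\sum_ap(a)\log(kp(a))}{8+4\log k}.
\]
Averaging over $X_{>k}$ gives the lemma.
\end{proof}

\section{Main Theorem}\label{secmain}

Fix $t\ge1$, and let $T\in\{0,\dots,t\}$ be a random time independent of the
shuffles. Consider the collisions at times $T+1,\dots,t$. Let $b(x)$ be the
partner of card $x$ in the first of these that involves $x$, with $b(x)=x$ if
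there is none. The \emph{match} of $x$ is $m(x)=b(x)$ if $b(b(x))=x$, and
$m(x)=x$ otherwise. Thus $m$ is an involution. (To count the collisions at time
$T$ as well, replace $T$ by $T-1$.)

\begin{theorem}[Morris]\label{main}
Let $\pi$ be a Monte shuffle. Suppose that $A_1,\dots,A_n\ge0$ satisfy
\[
\Pp(m(k)=i)\ge A_k/k\qquad\text{for all }i<k.
\]
Then for every random permutation $\mu$ independent of the shuffles,
\[
\ent(\mu\pt)-\ent(\mu)\le-\sum_{k=1}^n\frac{A_kE_k}{8+4\log k}
\le-\frac1{16\log n}\sum_{k=1}^nA_kE_k.
\]
\end{theorem}

This contains \cite[Theorem 9]{M09}, together with the remark made there that
no bound on $\Pp(m(k)=k)$ is needed.

\begin{proof}
The conclusion does not involve $T$, so we may take $\mu$ independent of $T$
and the shuffles jointly. Put $Y=\mu\pt$. It is enough to prove
\begin{equation}\label{key}
H(Y)-H(\mu)\ge\sum_{k=1}^n\sum_{i<k}\Pp(m(k)=i)\,I_{ik}.
\end{equation}
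Indeed, since $I_{ik}\ge0$ we may replace each probability by $A_k/k$ and apply
Lemma~\ref{warm}. The second inequality of the theorem holds because
$8+4\log k\le16\log n$.

Let $W$ consist of $m$ and the unordered sets $\{\pt(k),\pt(m(k))\}$ for
$1\le k\le n$. If there are $N$ matched pairs, then $W$ leaves $2^N$
possibilities for $\pt$. We claim that they are equally likely.

To see this, fix $T$ and the frames, and suppose that $m(x)=y\ne x$. A single
collision is then the first after time $T$ for both $x$ and $y$. Reverse its
coin. From that moment $x$ and $y$ follow each other's former paths, and all
other cards keep their own. So the record of who collides with whom after time
$T$ changes only by interchanging the names $x$ and $y$, and this renaming
leaves $m$ unchanged. Reversing the coin is therefore a probability-preserving
involution of the event $\{m(x)=y\}$ that fixes $W$ and interchanges $\pt(x)$
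with $\pt(y)$. This applies to each matched pair, which proves the claim. Thus
\begin{equation}\label{coins}
H(\pt\mid W)=\E N\cdot\log2=\sum_k\sum_{i<k}\Pp(m(k)=i)\log2.
\end{equation}

The pairs $(\mu,Y)$ and $(\mu,\pt)$ determine each other, and $\mu$ is
independent of $(\pt,W)$. Computing $H(\mu,Y\mid W)$ in two ways gives
\begin{equation}\label{ident}
H(Y\mid W)+H(\mu\mid Y,W)=H(\mu)+H(\pt\mid W).
\end{equation}

Finally, $(Y,W)$ determines $m(k)$ and the set $\{X_k,X_{m(k)}\}$, whose
elements are the labels of $Y$ in positions $\pt(k)$ and $\pt(m(k))$. By the
chain rule and the independence of $m$ and $\mu$,
\begin{align}
H(\mu\mid Y,W)
&\le\sum_kH\bigl(X_k\bigm| X_{>k},\,m(k),\,\{X_k,X_{m(k)}\}\bigr)\notag\\
&=\sum_k\sum_{i<k}\Pp(m(k)=i)\,(\log2-I_{ik}).\label{post}
\end{align}
The terms with $m(k)\ge k$ vanish because the conditioning then determines
$X_k$. Substituting (\ref{coins}) and (\ref{post}) into (\ref{ident}), and
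using $H(Y)\ge H(Y\mid W)$, we obtain (\ref{key}).
\end{proof}

\begin{remark}
The factor $\log n$ cannot be removed. Let $\nu$ exchange position $n-1$ with a
uniform position in $\{1,\dots,n-1\}$, let $\pi=\nu\,c(n-1,n)$, and take $t=1$,
$T=0$ and $A_n=1$. If $\mu$ is uniform among the permutations fixing $n$, then
$E_n=\log n$, but the loss of relative entropy is exactly $\log2$.
\end{remark}

\section{Thorp shuffle}\label{secthorp}

Inversion preserves the distance from uniform, so we may study the inverse
shuffle. Number the positions $0,\dots,n-1$. For each $a<n/2$, the cards in
positions $2a$ and $2a+1$ are moved to $a$ and $a+n/2$ and collide there. This
is a Monte shuffle. A card at $x$ moves to $\lfloor(x+nz)/2\rfloor$, where $z$
is a fair bit, and cards in different collisions have independent bits. As in
\cite{M09}, we bring two cards together by requiring their bits to agree.

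\begin{lemma}\label{thorplem}
Let $t=\lceil\log_2n\rceil+1$, and let $T$ be uniform on $\{0,\dots,t-1\}$.
Then $\Pp(m(i)=j)\ge1/(4t(i+1))$ for all $0\le j<i<n$.
\end{lemma}

\begin{proof}
Choose $r\le t$ with $2^{r-2}<i+1\le2^{r-1}$. Start two walkers at $i$ and $j$,
move them with the same fair bits $z_1,z_2,\dots$, and let $\tau$ be the first
time they coincide. After $r$ steps a walker started at $x$ is at
$\lfloor(x+nu)/2^r\rfloor$, where $u=\sum_{s\le r}z_s2^{s-1}$ is uniform on
$\{0,\dots,2^r-1\}$. Hence $\tau>r$ only if $2^r$ divides $y+nu$ for some
integer $y\in(j,i]$. Let $g=\gcd(n,2^r)$. For a given $y$, this has probability
$g/2^r$ if $g$ divides $y$, and probability $0$ otherwise. There are at most
$i/g$ multiples of $g$ in $(j,i]$, so $\Pp(\tau>r)\le i/2^r\le1/2$.

The event $\{\tau=s\}$ depends only on $z_1,\dots,z_{s-1}$. It says that the
walkers are in different collisions in the first $s-1$ steps and in the same
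collision at step $s$. For each of the $2^{s-1}\Pp(\tau=s)$ such strings, the
cards $i$ and $j$ both follow it with probability $4^{1-s}$, and they then
collide at time $s$. Every card collides at every step, so $m$ is the pairing
at time $T+1$. Therefore
\[
\Pp(m(i)=j)\ge\frac1t\sum_{s=1}^r2^{1-s}\,\Pp(\tau=s)
\ge\frac{2^{-r}}t\ge\frac1{4t(i+1)}.\qedhere
\]
\end{proof}

\begin{theorem}[Morris]
For even $n$, the mixing time of the Thorp shuffle is $O(\log^4n)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{thorplem}, Theorem~\ref{main} applies with $A_k=1/(4t)$ for every
$k$. So each block of $t$ shuffles multiplies $\ent$ by at most
$1-1/(64t\log n)$. Initially $\ent=\log n!\le n\log n$, so $O(\log^3n)$ blocks
bring it below $1/8$.
\end{proof}

\section{$L$-reversal chain}\label{seclrev}

Place the positions $1,\dots,n$ on a cycle, and let $1\le L<n$. A step chooses
a position $v$ and a length $l\in\{0,\dots,L\}$, independently and uniformly,
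and reverses the interval $[v,v+l]$.

We use the Monte form from \cite{M09}, but thin out its collisions. A
\emph{collision step} chooses $v$ and $l\in\{1,\dots,L\}$ uniformly, reverses
$[v,v+l]$, and lets the two endpoints collide. The result is the reversal of
either $[v,v+l]$ or its interior. This gives weight at most $1/(nL)$ to each
interval of positive length, and at most $1/L$ to the identity. The
corresponding weights for the chain are $1/(n(L+1))$ and $1/(L+1)$, which are
at least half as large. Hence, for any $\epsilon\le1/2$, we can present one
step of the chain as a collision step with probability $\epsilon$, and as a
move without collisions otherwise. The law of the chain does not depend on
$\epsilon$.

We first treat the positions up to $L$. Averaging over the order in which they
are revealed is in the spirit of the analysis of random transpositions by Lee
and Yau \cite{LY}.

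\begin{lemma}\label{near}
If $\pi$ is one step of the chain and is independent of $\mu$, then
\[
\sum_{k\le L}E_k\le64\,n\log n\,\bigl[\ent(\mu)-\ent(\mu\pi)\bigr].
\]
\end{lemma}

\begin{proof}
Since $E_1=0$, we may assume $L\ge2$. Let $J_{ab}=H(\mu\,c(a,b))-H(\mu)$.
Applied to the shuffle $c(i,k)$ with $t=1$ and $T=0$, inequality (\ref{key})
gives $I_{ik}\le J_{ik}$. So by Lemma~\ref{warm},
\[
\sum_{k\le L}E_k\le16\log n\sum_{k\le L}\frac1k\sum_{i<k}J_{ik}.
\]
The left side equals $\log L!-H(\mu\mid X_{>L})$, which is unchanged by
renumbering the positions $1,\dots,L$. Averaging over all renumberings replaces
each $J_{ik}$ by the mean of $J_{ab}$ over $a<b\le L$. Thus
\[
\sum_{k\le L}E_k\le\frac{32\log n}L\sum_{a<b\le L}J_{ab}.
\]
Now take $\epsilon=1/2$ and condition on the frame of $\pi$. With probability
$1/(2nL)$ it reverses $[a,b]$ and lets $a$ and $b$ collide. These two
operations commute, so this frame increases $H$ by $J_{ab}$. No frame decreases
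$H$. Hence $H(\mu\pi)-H(\mu)\ge\frac1{2nL}\sum_{a<b\le L}J_{ab}$, and the lemma
follows.
\end{proof}

For the remaining positions we verify the hypothesis of Theorem~\ref{main}, one
scale at a time.

\begin{lemma}\label{far}
Let $\rho\ge L$, and put
\[
\epsilon=\frac12\wedge\frac{L^3}{288\rho^2},\qquad
\lambda=\frac{L^3}{24n\rho^2},\qquad t=\lceil5/\lambda\rceil,\qquad T=0.
\]
If distinct cards $x$ and $y$ start within distance $\rho$ on the cycle, then
$\Pp(m(x)=y)\ge\epsilon\rho/(20L^3)$.
\end{lemma}

\begin{proof}
Let $Z_s$ be the distance between the two cards at time $s$, and let
$F(z)=e^{-z/\rho}$. We claim that
\begin{equation}\label{drift}
\E\bigl[F(Z_{s+1})\mid Z_s=z\bigr]
\ge(1+2\lambda)F(z)-\frac{4L^2}{n\rho}\,\mathbf 1\{z\le L\}.
\end{equation}
If $z>L$, then no allowed interval contains both cards. Thus
$Z_{s+1}\le z+\xi$, where $\xi$ is the difference of their displacements. The
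variable $\xi$ is symmetric, and
\[
\E\xi^2=\frac2{n(L+1)}\sum_{l=0}^L\sum_{j=0}^l(l-2j)^2
=\frac{L(L+2)(L+3)}{6n}\ge\frac{L^3}{6n}.
\]
So $\E e^{-\xi/\rho}=\E\cosh(\xi/\rho)\ge1+2\lambda$, as required. If $z\le L$,
the distance changes only when the interval contains one of the cards, which
has probability at most $(L+2)/n\le3L/n$. The change is at most $L$, so the
mean of $F$ falls by at most $3L^2/(n\rho)$. Since
$2\lambda F(z)\le L^2/(n\rho)$, this proves (\ref{drift}).

Let $\tau$ be the first time that $x$ or $y$ takes part in a collision. In each
step such a collision has probability at most $4\epsilon/n\le\lambda/3$, and
always $F(Z_{s+1})\le e^{L/\rho}F(Z_s)\le3F(Z_s)$. Discarding these outcomes
therefore costs at most $\lambda F(z)$ in (\ref{drift}). With
$f_s=\E[F(Z_s);\tau>s]$ and $g_s=\Pp(Z_s\le L,\ \tau>s)$, we get
\[
f_{s+1}\ge(1+\lambda)f_s-\frac{4L^2}{n\rho}\,g_s.
\]
Divide by $(1+\lambda)^{s+1}$ and sum over $0\le s<t$. Since $f_0\ge e^{-1}$
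and $f_t\le1$,
\[
\frac{4L^2}{n\rho}\sum_{s<t}g_s\ge e^{-1}-(1+\lambda)^{-t}
\ge e^{-1}-\frac16\ge\frac15.
\]
On the event $\{Z_s\le L,\ \tau>s\}$, the two cards collide with each other at
time $s+1$ with conditional probability at least $\epsilon/(nL)$, and they are
then matched. Hence
$\Pp(m(x)=y)\ge\frac\epsilon{nL}\sum_{s<t}g_s\ge\epsilon\rho/(20L^3)$.
\end{proof}

\begin{theorem}
For $1\le L<n$, the mixing time of the $L$-reversal chain is
\[
O\bigl((n\log n+n^3/L^3)\log^2n\bigr).
\]
\end{theorem}

\begin{proof}
Let $\rho$ range over those of the numbers $2L,4L,8L,\dots$ that are less than
$2n$. The intervals $(\rho/2,\rho]$ cover the positions above $L$. Write
$t_\rho$ and $\epsilon_\rho$ for the parameters in Lemma~\ref{far}, and put
$\alpha_\rho=\epsilon_\rho\rho^2/(40L^3)$. By that lemma, Theorem~\ref{main}
applies at time $t_\rho$ with $A_k=\alpha_\rho$ for $\rho/2<k\le\rho$, and
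$A_k=0$ otherwise. Moreover $t_\rho/\alpha_\rho=O(n+n\rho^2/L^3)$.

Let $h(s)=\ent(\pi_{(s)})$, which is nonnegative and nonincreasing. Apply
Lemma~\ref{near} and Theorem~\ref{main} to the deck $\pi_{(s)}$, and add the
resulting bounds on the $E_k$. This gives
\[
h(s)\le64\,n\log n\,[h(s)-h(s+1)]
+16\log n\sum_\rho\frac{h(s)-h(s+t_\rho)}{\alpha_\rho}.
\]
When we sum over $s\ge u$, the right side telescopes, and we obtain
$\sum_{s\ge u}h(s)\le Kh(u)$ with
\[
K=64\,n\log n+16\log n\sum_\rho\frac{t_\rho}{\alpha_\rho}
=O\bigl((n\log n+n^3/L^3)\log n\bigr).
\]
Since $h$ is nonincreasing, it follows that
$h(u+\lceil2K\rceil)\le h(u)/2$. As $h(0)\le n\log n$, we have $h\le1/8$ after
$O(K\log n)$ steps.
\end{proof}

\end{document}
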